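# Embedded Lagrangian cobordisms compute the Grothendieck group of a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Σ be a closed symplectic surface of genus at least two. Perrier and Rathel-Fournier identified the Grothendieck group of its derived Fukaya category with a cobordism group whose relations come from *immersed* Lagrangian cobordisms. Rathel-Fournier asked whether *embedded* unobstructed cobordisms suffice. We prove that they do: embedded, π₁-injective cobordisms of genus zero with at most four ends generate all relations. The number four is optimal, since with at most three ends the comparison map has a free abelian kernel of uncountable rank. We also prove the isomorphism in the unoriented setting of Biran and Cornea.

## 1. Introduction

### Setting

Let $(\Sigma,\omega)$ be a closed connected surface of genus $g\ge2$ with an area form. A *curve* is a smooth, oriented, non-contractible simple closed curve. We write $\bar a$ for the reverse of $a$ and $a\cdot b$ for the algebraic intersection number.

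Give $\mathbb C\times\Sigma$ the form $dt\wedge d\tau+\omega$, where $t+i\tau$ is the coordinate on $\mathbb C$. A *cobordism* is an oriented, properly immersed Lagrangian surface which, outside a compact set, consists of finitely many disjoint *left ends* $(-\infty,-R]\times\{\tau_i\}\times a_i$ and *right ends* $[R,\infty)\times\{\tau'_j\}\times b_j$. Here $a_i,b_j$ are curves, and the ends carry the product orientation.

For a class $\mathcal C$ of cobordisms, let $\Omega_{\mathcal C}$ be the abelian group generated by all curves, with the relation $\sum[a_i]=\sum[b_j]$ for each member of $\mathcal C$.

The product of a U-shaped planar arc with $a$ gives the relation $[\bar a]=-[a]$. By bending the rays in $\mathbb C$ one can adjust the heights of the ends, or move all ends to one side, reversing those that change side. This preserves embeddedness and topology, so the usual variations in these conventions do not affect our results.

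Let $\pi:S\Sigma\to\Sigma$ be the unit tangent bundle, and let $\vec a$ be the tangent lift of $a$. Since $\chi(\Sigma)\neq0$, we can fix a 1-form $\theta$ with $d\theta=\pi^*\omega$. Put
$$\operatorname{Hol}(a)=\int_{\vec a}\theta,\qquad I(a)=([\vec a],\operatorname{Hol}(a))\in H_1(S\Sigma;\mathbb Z)\oplus\mathbb R .$$
Let $K_0$ be the Grothendieck group of the $\mathbb Z/2$-graded derived Fukaya category of $\Sigma$, without split-closure. Abouzaid [Ab, Theorem 1.1 and Remark 1.3] proved that
$$K_0\longrightarrow H_1(S\Sigma;\mathbb Z)\oplus\mathbb R,\qquad [a]\mapsto I(a),\quad\text{is an isomorphism.}\tag{1}$$
The choice of $\theta$ only changes $I$ by an automorphism of the target.

The *Biran–Cornea map* is $\Theta:\Omega_{\mathcal C}\to K_0$, $[a]\mapsto[a]$. By (1) and Lemma 2.1 below, it is well defined for every $\mathcal C$.

### Previous results

Biran and Cornea [BC2] introduced $\Theta$ for embedded cobordisms and asked when it is an isomorphism. Haug [H1] proved that it is for the torus, and Bosshard [Bo] for Liouville surfaces.

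For closed surfaces of genus $g\ge 2$, the main theorem of Perrier [P] states that $\Theta$ is an isomorphism when $\mathcal C$ consists of *immersed* cobordisms without teardrops. Rathel-Fournier [R] pointed out gaps in that proof. He proved the theorem for *immersed* quasi-exact cobordisms, meaning those that bound no holomorphic discs or teardrops for a suitable almost complex structure. To my knowledge this is the best previous result.

In [R, §1.1] he asks whether the same holds for some class of unobstructed, oriented, *embedded* cobordisms. The difficulty is that surgery generally produces cobordisms with double points.

### New results

Call a cobordism $V$ *incompressible* if each component is $\pi_1$-injective in $\mathbb C\times\Sigma$. If $V$ is embedded and incompressible, then $\pi_2(\mathbb C\times\Sigma,V)=0$. So $V$ is weakly exact and bounds no non-constant holomorphic disc for any tame almost complex structure. Let
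$$\mathcal E=\{\text{connected, embedded, incompressible cobordisms of genus }0\text{ with at most four ends}\}.$$

**Theorem A.** *For every class $\mathcal C\supseteq\mathcal E$, the map $\Theta:\Omega_{\mathcal C}\to K_0$ is an isomorphism. In particular this holds for $\mathcal E$ itself, for embedded weakly exact cobordisms, and for embedded quasi-exact cobordisms.*

This answers Rathel-Fournier's question. It also contains the isomorphism theorems of [P] and [R], because their classes contain $\mathcal E$.

Four ends are necessary, even if no unobstructedness is required. Let $\mathcal S$ be the uncountable set of Hamiltonian isotopy classes of unoriented separating curves, and let $\mathbb Z^{(\mathcal S)}$ be the free abelian group on $\mathcal S$.

**Theorem B.** *Let $\mathcal C$ be a class of embedded cobordisms with at most three ends, containing all members of $\mathcal E$ with at most three ends. Then $\Omega_{\mathcal C}\cong K_0\oplus\mathbb Z^{(\mathcal S)}$, and $\Theta$ is surjective with kernel isomorphic to $\mathbb Z^{(\mathcal S)}$.*

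Biran and Cornea originally worked without orientations. Let $\Omega^{\rm un}$ be the group defined by unoriented curves and embedded, weakly exact, possibly non-orientable cobordisms. Let $K_0^{\rm un}$ be the Grothendieck group of the ungraded derived Fukaya category of curves, over the Novikov field with $\mathbb Z/2$ coefficients and again without split-closure. Such cobordisms give iterated cone relations among their ends [BC2, BCS]. Hence $[a]\mapsto[a]$ defines a surjection $\Theta^{\rm un}:\Omega^{\rm un}\to K^{\rm un}_0$.

**Theorem C.** *The map $\Theta^{\rm un}$ is an isomorphism, and both groups are isomorphic to $H_1(\Sigma;\mathbb Z/2)$.*

The proof of Theorem A has two parts. Among nonseparating curves, Hamiltonian isotopy, reversal and surgery of curves meeting once already give all relations (§5). Separating curves never occur in such surgeries. To reach them, we write one figure-eight curve as a surgery in two different ways and glue the two immersed traces. For the right choice, all the double points can be removed by a small perturbation (§4).

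Standard facts on curves and mapping class groups are taken from [FM].

## 2. Preliminaries

Let $f\in H_1(S\Sigma)$ be the class of a fibre. The Gysin sequence gives
$$0\to(\mathbb Z/(2g-2))\,f\to H_1(S\Sigma)\to H_1(\Sigma)\to0.\tag{2}$$
By the Poincaré–Hopf theorem, if $c,c',c''$ form the oriented boundary of a pair of pants in $\Sigma$, then
$$[\vec c\,]+[\vec c\,']+[\vec c\,'']=-f.\tag{3}$$

Along an isotopy $a_s$, Stokes' theorem gives $\frac d{ds}\operatorname{Hol}(a_s)=\int_{S^1}\omega(\partial_sa_s,da_s)$. For a closed 1-form $\alpha$, let $\phi_\alpha$ be the time-one flow of the symplectic vector field $Z$ with $\iota_Z\omega=\alpha$. Then
$$\operatorname{Hol}(\phi_\alpha(a))=\operatorname{Hol}(a)+\int_a\alpha.\tag{4}$$

The next two lemmas are known; see [R] for the first and [P] for the second. We include short proofs.

**Lemma 2.1.** *Every cobordism with left ends $a_i$ and right ends $b_j$ satisfies $\sum I(a_i)=\sum I(b_j)$.*

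*Proof.* Fix a compatible complex structure on $\Sigma$. An oriented basis $v_1,v_2$ of a Lagrangian plane gives a nonzero vector
$$v_1\wedge v_2\in\Lambda^2_{\mathbb C}(\mathbb C\oplus T\Sigma)=T\Sigma,$$
well defined up to a positive factor. So the projection $V\to\Sigma$ lifts to a map $\nu:V\to S\Sigma$, which on each end is the tangent lift of the corresponding curve. This proves the equality in $H_1(S\Sigma)$. After truncating the ends of $V$,
$$\int_{\partial V}\nu^*\theta=\int_V\omega=-\int_Vdt\wedge d\tau=\int_{\partial V}\tau\,dt=0.\qquad\square$$

**Lemma 2.2.** *Isotopic curves with equal holonomy are Hamiltonian isotopic.*

*Proof.* An isotopy of curves with constant holonomy is an exact Lagrangian isotopy, so it extends to a Hamiltonian isotopy. It therefore suffices to modify a given isotopy $a_s$, fixing its endpoints, so that its holonomy is constant.

If $a_0$ is nonseparating, choose a closed form $\alpha$ with $\int_{a_0}\alpha=1$. Replace $a_s$ by $\phi_{r(s)\alpha}(a_s)$, where $r(s)=\operatorname{Hol}(a_0)-\operatorname{Hol}(a_s)$.

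If $a_0$ is separating, then along any isotopy the holonomy differs by a constant from the area to the left of the curve. Write $a_s=\psi_s(a_0)$ for an ambient isotopy $\psi_s$. Removing a spine from each side of $a_0$ leaves an open annulus $S^1\times\mathbb R$ of full measure, with $a_0=S^1\times\{0\}$. The area to the left of $\psi_s(S^1\times\{r\})$, as a function of $r$, is a diffeomorphism onto $(0,\operatorname{Area}\Sigma)$. So there is a unique smooth $r(s)$ for which it equals the area to the left of $a_0$. Moreover $r(0)=r(1)=0$. The curves $\psi_s(S^1\times\{r(s)\})$ give the required isotopy. $\square$

The Lagrangian suspension of a Hamiltonian isotopy of a curve is an embedded annulus. So is the U-shaped cobordism. Both belong to $\mathcal E$, because $\pi_1\Sigma$ is torsion-free.

**Lemma 2.3.** *Let $F_n$ be free of rank $n\le3$, and let $\Gamma$ be the image of a homomorphism $F_n\to\pi_1\Sigma$. Then $\Gamma$ is free of rank at most $n$. If its rank is $n$, the homomorphism is injective.*

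*Proof.* The image of $\Gamma$ in $H_1(\Sigma)$ has rank at most $3<2g$, so $\Gamma$ has infinite index. It is therefore the fundamental group of a noncompact surface, and hence free. The last assertion holds because finitely generated free groups are Hopfian. $\square$

## 3. An explicit surgery trace

The trace of a Lagrangian surgery is due to Biran and Cornea [BC1]. We need exact control of its double points. We also need to run the surgery backwards along an arbitrary arc (compare Haug's antisurgery [H2]). We therefore use an explicit model.

### The local model

Fix a smooth, even, convex function $m:\mathbb R\to(0,\infty)$ with $m''(0)>0$ and $m(y)=|y|$ for $|y|\ge1$. Then $|m'|\le1$ and $m(y)\ge|y|$ everywhere, and $m(y)<1$ for $|y|<1$. It follows that $m(y)/y$ is non-increasing for $y>0$, so
$$|\lambda|\,m(y)\le m(\lambda y)\qquad\text{for }|\lambda|\le1.\tag{5}$$
Let
$$D=\{(x,y):|y|\le1,\ |x|\le m(y)\}.$$
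This is a curvilinear rectangle with corners $(\pm1,\pm1)$. We call the arcs $x=\pm m(y)$ its *sides* and the lines $y=\pm x$ its *diagonals*. Outside $D$, the union of the sides coincides with the union of the diagonals.

Fix a smooth function $k$ with $k=0$ on $(-\infty,1]$, $k'>0$ on $(1,\infty)$, and $k(t)=t$ for $t\ge2$. Define
$$W_0=\{(t,x,s)\in\mathbb R^3: x^2+2k(t)=m(s)^2\}.$$
On $W_0$ we have $(k'(t),x)\ne(0,0)$, since $m>0$. So $W_0$ is a regular level set. Map it to $\mathbb C\times\mathbb R^2$ by
$$(t,\tau,x,y)=(t,\ v\,k'(t),\ x,\ v\,x),\qquad v=s/m(s),$$
and call the image $W$.

**Lemma 3.1.** *$W$ is a properly embedded Lagrangian surface for $dt\wedge d\tau+dx\wedge dy$, with the following properties.*

1. *For $t\le1$, it equals $\{\tau=0,\ x=\pm m(y)\}$.*
2. *Where $t\ge2$ or $(x,y)\notin D$, it is the union of the sheets $\{\tau=k'(t),\,y=x\}$ and $\{\tau=-k'(t),\,y=-x\}$.*
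3. *The function $t|_W$ has exactly one critical point, a nondegenerate saddle.*
4. *$W$ has an orientation for which all the arcs $t=\mathrm{const}$ in 1 and 2 are directed towards increasing $y$.*

*Proof.* The parametrization has a smooth left inverse, given by
$$v=\frac{\tau k'+yx}{k'^2+x^2},\qquad s=v\sqrt{x^2+2k}.$$
It is proper because $|s|\le m(s)=\sqrt{x^2+2k}$. It is Lagrangian because the form
$$\tau\,dt+y\,dx=v\,(k'dt+x\,dx)=s\,m'(s)\,ds$$
is closed.

For $t\le1$ we have $(x,y)=\pm(m(s),s)$, which gives 1.

If $t\ge2$ or $|x|\ge1$, then $m(s)\ge1$. So $v=\pm1$, and we get exactly the two sheets. If $|x|\le1$, write $(x,y)=\lambda(m(s),s)$ with $|\lambda|\le1$. Then $|y|\le|x|\le1$, and $|x|\le m(y)$ by (5). So $(x,y)\in D$. This gives 2.

A critical point of $t$ has $x=0$ and $m'(s)=0$. Hence $s=0$ and $2k(t)=m(0)^2$, which determines $t$. Near that point $k'>0$ and $2k(t)=m(s)^2-x^2$, which gives 3.

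A regular level set is orientable, and we may orient $W_0$ so that its slices $t=\mathrm{const}$ are directed by the cross product of $\partial_t$ with the gradient of the defining function. This direction is $mm'\partial_x+x\partial_s$. It increases $y$ on each of the four arcs in 1 and 2, which gives 4. $\square$

### Charts and traces

A *chart* is an embedding $\varphi$ of a neighbourhood of $D$ into $\Sigma$ such that $\varphi^*\omega=\epsilon\,dx\wedge dy$ for a constant $\epsilon>0$.

Let $P,Q$ be transverse oriented simple closed curves which appear in a chart exactly as the diagonals $y=x$ and $y=-x$ respectively, both directed upwards. Their crossing there contributes $+1$ to $P\cdot Q$. Replacing the diagonals by the sides gives an oriented immersed circle $X$.

The *trace* is the following immersed Lagrangian. Over the chart, it is the image of $W$ under the conformally symplectic map $(t,\tau,x,y)\mapsto(t,\epsilon\tau,\varphi(x,y))$. Over $\Sigma\setminus\varphi(D)$, it is
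$$\big(\{\tau=\epsilon k'(t)\}\times P\big)\ \cup\ \big(\{\tau=-\epsilon k'(t)\}\times Q\big).\tag{6}$$
By Lemma 3.1 these descriptions agree on the overlap. The trace is an oriented pair of pants, it has right ends $P,Q$, and it equals $\{\tau=0\}\times X$ for $t\le1$. Its double points are exactly
$$(-\infty,1]\times\{0\}\times\{p\},\qquad p\in(P\cap Q)\setminus\varphi(D).\tag{7}$$

**Lemma 3.2.**

(i) *At a positive transverse crossing of $P$ with $Q$, there is a chart as above for every small $\epsilon$.*

(ii) *Let $X$ be an oriented immersed circle. Let $\kappa$ be an embedded arc that meets $X$ only at its endpoints, transversely and away from multiple points. Suppose that $\kappa$ leaves $X$ towards the right and arrives at $X$ from the left. Then there is a chart in which $X$ appears exactly as the two sides, directed upwards, with $\kappa$ running from the left side to the right side.*

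*Proof.* If $\omega=w\,d\xi\wedge d\eta$ in positively oriented coordinates, then replacing $\eta$ by $\int_0^\eta w$ gives Darboux coordinates. This change preserves the line $\eta=0$ and all lines $\xi=\mathrm{const}$.

For (i), apply this to coordinates in which $P$ and $Q$ are the axes. Then rotate by $\pi/4$ and rescale.

For (ii), apply it to coordinates near $\kappa$ in which $\kappa=[-1,1]\times\{0\}$ and $X=\{\xi=\pm1\}$. Both strands are directed upwards by the hypothesis on $\kappa$. For small $\epsilon$, the required chart is
$$(\xi,\eta)=\Big(\frac{x}{m(y)},\ \epsilon\int_0^ym\Big).\qquad\square$$

Suppose that curves $a,b$ *meet once*, meaning transversely in exactly one point. Order them so that the crossing is positive, and write $a\#b$ for the curve $X$ obtained in a chart. Its isotopy class is that of the oriented smoothing of $a\cup b$. All three curves are nonseparating.

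**Lemma 3.3.** *If $a,b$ meet once, the trace with left end $a\#b$ and right ends $a,b$ belongs to $\mathcal E$.*

*Proof.* It is embedded by (7). Its fundamental group is free of rank two. Its image in $H_1(\Sigma)$ has rank two because $a\cdot b=\pm1$. Now apply Lemma 2.3. $\square$

## 4. An embedded cobordism with a separating end

**Proposition 4.1.** *For every separating curve $a$ there are nonseparating curves $b,c,d$ and a cobordism $V\in\mathcal E$ with left ends $c,d$ and right ends $a,b$.*

We first choose $b$. The curve $a$ cuts $\Sigma$ into two surfaces $\Sigma_+$ and $\Sigma_-$, each of positive genus. Choose a curve $b$ crossing $a$ transversely in exactly two points, such that each arc $b\cap\Sigma_\pm$ is nonseparating in $\Sigma_\pm$. The two crossings have opposite signs. Let $o$ be the one contributing $+1$ to $a\cdot b$, and let $p$ be the other.

Closing up the arc $b\cap\Sigma_\pm$ along $a$ gives a class $\beta_\pm\in H_1(\Sigma_\pm)$, represented by a nonseparating simple closed curve. Thus $\beta_+$ and $\beta_-$ are linearly independent in $H_1(\Sigma)$. The class of $b$ is $\beta_++\beta_-$, so $b$ is nonseparating.

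The following lemma will give incompressibility.

**Lemma 4.2.** *Let $\Gamma$ be the image of a homomorphism $F_3\to\pi_1\Sigma$. Suppose that $\Gamma$ contains conjugates of $a$ and of $b$, and that its image in $H_1(\Sigma)$ has rank at least two. Then the homomorphism is injective.*

*Proof.* Let $g_+$ be the genus of $\Sigma_+$. By the change of coordinates principle in $\Sigma_+$ and $\Sigma_-$, there is a presentation
$$\pi_1\Sigma=\Big\langle x_1,y_1,\dots,x_g,y_g\ \Big|\ \prod_{i=1}^g[x_i,y_i]\Big\rangle$$
in which $a^{\pm1}=\prod_{i\le g_+}[x_i,y_i]$, and $x_1,x_g$ have homology classes $\beta_+,\beta_-$.

Let $N$ be the integer Heisenberg group. It has generators $\mathsf x,\mathsf y$, its centre is generated by $\mathsf z=[\mathsf x,\mathsf y]\neq1$, and $N/\langle\mathsf z\rangle=\mathbb Z^2$. Define $\rho:\pi_1\Sigma\to N$ by
$$\rho(x_1)=\mathsf x,\qquad\rho(x_g)=\mathsf x^{-1},\qquad\rho(y_1)=\rho(y_g)=\mathsf y,$$
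sending all other generators to $1$. This respects the relation, since $[\mathsf x^{-1},\mathsf y]=\mathsf z^{-1}$. We have $\rho(a)=\mathsf z^{\pm1}\ne1$. The induced map $H_1(\Sigma)\to\mathbb Z^2$ kills the class of $b$.

Suppose the homomorphism is not injective. By Lemma 2.3 and the rank hypothesis, $\Gamma$ is free of rank two and $\Gamma^{\rm ab}=\mathbb Z^2$ injects into $H_1(\Sigma)$. Since $a$ is null-homologous, its conjugate in $\Gamma$ lies in $[\Gamma,\Gamma]$.

On the other hand, the map $\Gamma^{\rm ab}\to N/\langle\mathsf z\rangle=\mathbb Z^2$ kills the nonzero class of $b$, so its image is cyclic. Thus $\rho(\Gamma)$ is cyclic modulo a central subgroup, and hence abelian. So $\rho$ kills $[\Gamma,\Gamma]$. This contradicts $\rho(a)\ne1$. $\square$

*Proof of Proposition 4.1.*

**Step 1: a figure-eight.** Take a chart $\varphi$ at $o$ for $(P,Q)=(a,b)$, with constant $\epsilon$. Let $X$ be the resulting immersed circle and $V_1$ the trace.

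The only double point of $X$ is $p$. Call the two branches through $p$ the $a$-branch and the $b$-branch. The circle $X$ is the union of two simple loops based at $p$:

- $e_a$ leaves $p$ along the $a$-branch and returns along the $b$-branch;
- $e_b$ leaves $p$ along the $b$-branch and returns along the $a$-branch.

By the choice of $b$, the complement of $a\cup b$ has exactly two components, one on each side of $a$. Smoothing at $o$ joins two opposite quadrants, and these lie on different sides of $a$. Hence $\Sigma\setminus X$ is connected.

**Step 2: a second decomposition of $X$.** Since $\Sigma\setminus X$ is connected, there is an arc $\kappa$ as in Lemma 3.2(ii) that *starts on $e_b$ and ends on $e_a$*. Let $\varphi'$ be the resulting chart, with constant $\epsilon'$. Its left side lies on $e_b$ and its right side on $e_a$.

Replace the sides by the diagonals in this chart. This turns $X$ into two oriented simple closed curves:

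- $c$ consists of the initial part of $e_b$, the diagonal $y=x$, and the final part of $e_a$. It passes through $p$ along the $b$-branch.
- $d$ consists of the initial part of $e_a$, the diagonal $y=-x$, and the final part of $e_b$. It passes through $p$ along the $a$-branch.

They cross only at $\varphi'(0)$ and at $p$. The first crossing contributes $+1$ to $c\cdot d$. So does the second, because $p$ contributes $+1$ to $b\cdot a$. Therefore
$$c\cdot d=2.\tag{8}$$
In particular $c$ and $d$ are nonseparating. Let $V_2$ be the trace for $(P,Q)=(c,d)$ in the chart $\varphi'$. Like $V_1$, it equals $\{\tau=0\}\times X$ for $t\le1$.

**Step 3: gluing.** Rotate $V_2$ by $(t,\tau)\mapsto(-t,-\tau)$ and reverse its orientation. The result agrees with $V_1$, as an oriented immersed surface, over $-1\le t\le1$. Let $V'$ be the immersed cobordism equal to the rotated $V_2$ for $t\le0$ and to $V_1$ for $t\ge0$. The two charts overlap in $\Sigma$, but this is harmless because they are used for disjoint ranges of $t$.

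The cobordism $V'$ has left ends $c,d$ and right ends $a,b$. It consists of two pairs of pants glued along a circle, so it is a four-holed sphere. By (7), its double points form the segment $[-1,1]\times\{0\}\times\{p\}$.

**Step 4: removing the double points.** Choose a small Darboux square $\{|x|,|y|<r\}$ centred at $p$ and disjoint from $\varphi(D)\cup\varphi'(D)$. We arrange that $X$ meets it only in the $a$-branch $\{y=0\}$ and the $b$-branch $\{x=0\}$.

By (6), for $t\ge0$ the $a$-branch lies at height $\epsilon k'(t)$. For $t\le0$ the $a$-branch belongs to $d$. This curve lies at height $-\epsilon'k'(t)$ before the rotation, and so at height $+\epsilon'k'(-t)$ after it. The $b$-branch always lies at the opposite height. Hence, over the square, $V'$ consists of the two sheets
$$S_a=\{\tau=h(t),\ y=0\},\qquad S_b=\{\tau=-h(t),\ x=0\},$$
where $h(t)=\epsilon k'(t)+\epsilon'k'(-t)$.

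The function $h$ vanishes on $[-1,1]$ and is positive on *both* sides of this interval. This is the purpose of the choice of $\kappa$.

Choose a compactly supported smooth function $u(t)$ with $u'>0$ on $[-1,1]$. Choose a smooth function $w(x)$, compactly supported in $(-r,r)$, with $w(0)=1$. For small $\sigma>0$, replace $S_a$ by
$$S_a^\sigma=\{\tau=h(t)+\sigma u'(t)w(x),\quad y=\sigma u(t)w'(x)\}.$$
This is the graph of a closed 1-form in $(t,x)$, so it is an embedded Lagrangian. It lies over the square and agrees with $S_a$ outside a compact set.

A point of $S_a^\sigma\cap S_b$ would have $x=0$ and
$$2h(t)+\sigma u'(t)=0.$$
Near $[-1,1]$ we have $u'>0$ and $h\ge0$. On the rest of the support of $u$, the function $h$ is bounded below by a positive constant. Outside the support of $u$ we have $h>0$. So for small $\sigma$ the equation has no solution.

We obtain an embedded oriented Lagrangian four-holed sphere $V$ with the same ends as $V'$.

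**Step 5: incompressibility.** The group $\pi_1V$ is free of rank three. Its image in $\pi_1\Sigma$ contains conjugates of $a,b,c,d$. By (8), the classes of $c$ and $d$ are independent in $H_1(\Sigma)$. Lemma 4.2 shows that $V$ is incompressible, so $V\in\mathcal E$. $\square$

## 5. Nonseparating curves and the proof of Theorem A

Let $G$ be the abelian group generated by the nonseparating curves, subject to the following relations:

- **(R1)** $[\bar a]=-[a]$.
- **(R2)** $[a]=[a']$ if $a$ and $a'$ are Hamiltonian isotopic.
- **(R3)** $[a\#b]=[a]+[b]$ if $a$ and $b$ meet once.

Each relation comes from a member of $\mathcal E$ with at most three ends. So $I$ is defined on $G$, by Lemma 2.1.

**Proposition 5.1.** *The map $I:G\to H_1(S\Sigma)\oplus\mathbb R$ is an isomorphism.*

The use of the mapping class group below follows Abouzaid [Ab], and the map $\delta$ corresponds to Perrier's map $i$. Formula (10) is the twist-linearity of Humphries and Johnson [HJ]. The point here is that curves meeting once suffice to derive it.

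*Proof.* **Step 1: the real part.** For a nonseparating curve $a$ and $r\in\mathbb R$, let $a^r$ be a curve isotopic to $a$ with holonomy $\operatorname{Hol}(a)+r$. It exists by (4), and its class in $G$ is well defined by Lemma 2.2. Put $\delta_a(r)=[a^r]-[a]$.

Suppose that $a,b$ meet once. Given $r,s\in\mathbb R$, choose a closed form $\alpha$ with period $r$ on $a$ and period $s$ on $b$. Apply the symplectomorphism $\phi_\alpha$ to $a$, $b$ and the chart defining $a\#b$. Then (R3) and (4) give $[(a\#b)^{r+s}]=[a^r]+[b^s]$. Hence
$$\delta_{a\#b}(r+s)=\delta_a(r)+\delta_b(s).$$
Taking $s=0$, and then $r=0$, shows that $\delta_a=\delta_{a\#b}=\delta_b$. The same identity then shows that this function is additive.

Every nonseparating curve meets some curve once, so every $\delta_a$ is additive. Consequently
$$\delta_{a^r}(s)=\delta_a(r+s)-\delta_a(r)=\delta_a(s).$$
So $\delta_a$ depends only on the isotopy class of $a$. It is also independent of the orientation, because $a$ and $\bar a$ both meet the same curve $b$ once.

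Any two isotopy classes of nonseparating curves are joined by a sequence in which consecutive classes have representatives meeting once [FM, §4.1]. So all the $\delta_a$ equal a single homomorphism $\delta:\mathbb R\to G$, and $I(\delta(r))=(0,r)$.

It remains to show that the induced map
$$\bar I:\bar G=G/\delta(\mathbb R)\to H_1(S\Sigma)$$
is an isomorphism. The group $\bar G$ is presented by isotopy classes of nonseparating curves, with relations (R1) and (R3). These relations are topological, so the mapping class group $\operatorname{Mod}(\Sigma)$ acts on $\bar G$ by automorphisms.

**Step 2: generators.** We use Humphries' generators [FM, §4.4]. These are nonseparating curves $c_0,\dots,c_{2g}$, any two of which are disjoint or meet once, whose Dehn twists generate $\operatorname{Mod}(\Sigma)$. The curves $c_1,\dots,c_{2g}$ form a chain, so their classes are a basis of $H_1(\Sigma)$. The curves $c_0,c_1,c_3$ bound a pair of pants, and we orient them as its boundary.

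If $a$ and $c$ meet once, the images of $a$ under the twist $T_c$ and its inverse are isotopic to $a\#c$ and $a\#\bar c$, in some order. With the appropriate convention for the direction of twists, (R1) and (R3) therefore give
$$T_{c_i}^{\pm1}[c_j]=[c_j]\pm(c_j\cdot c_i)[c_i]\qquad\text{in }\bar G.\tag{9}$$
So the subgroup generated by the $[c_j]$ is invariant under $\operatorname{Mod}(\Sigma)$. That group acts transitively on isotopy classes of nonseparating curves. Hence the $[c_j]$ generate $\bar G$.

By linearity, (9) now gives
$$T_{c_i}(z)=z+(z\cdot c_i)[c_i]\qquad\text{for all }z\in\bar G,\tag{10}$$
where $z\cdot c_i$ is computed from the image of $z$ in $H_1(\Sigma)$. In particular, $\operatorname{Mod}(\Sigma)$ acts trivially on
$$K=\ker\big(\bar G\to H_1(\Sigma)\big).$$

**Step 3: the kernel.** Put $\zeta=[c_0]+[c_1]+[c_3]\in K$. The group $\bar G$ is generated by $\zeta,[c_1],\dots,[c_{2g}]$, and the last $2g$ elements map to a basis of $H_1(\Sigma)$. So $\bar G\to H_1(\Sigma)$ is onto, and $K$ is generated by $\zeta$.

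Let $Y\subset\Sigma$ be an embedded pair of pants whose three boundary curves are nonseparating. Its complement is connected, since otherwise some complementary component would have a single boundary curve, which would separate. By the classification of surfaces, any two such pairs of pants are related by an orientation-preserving diffeomorphism of $\Sigma$. Since $\operatorname{Mod}(\Sigma)$ fixes $\zeta$, the oriented boundary of every such $Y$ represents $\zeta$.

View $\Sigma$ as the double of a sphere with $g+1$ holes, and double a pants decomposition of that surface. This cuts $\Sigma$ into $2g-2$ embedded pairs of pants, all with nonseparating boundary curves. Their oriented boundaries cancel by (R1), so $(2g-2)\zeta=0$.

By (3), $\bar I(\zeta)=-f$, which has order exactly $2g-2$. So $\bar I$ maps $K$ isomorphically onto the kernel in (2). It follows that $\bar I$ is an isomorphism. $\square$

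**Proof of Theorem A.** Since $\mathcal C\supseteq\mathcal E$, the relations (R1)–(R3) hold in $\Omega_{\mathcal C}$. Together with Lemma 2.1, this gives homomorphisms
$$G\longrightarrow\Omega_{\mathcal C}\xrightarrow{\ I\ }H_1(S\Sigma)\oplus\mathbb R.$$
The composite is an isomorphism by Proposition 5.1. The first map is surjective, because Proposition 4.1 writes the class of each separating curve as $[c]+[d]-[b]$ with $b,c,d$ nonseparating. So both maps are isomorphisms. By (1), so is $\Theta$. $\square$

## 6. Three ends do not suffice

The following adjunction formula is known; see Bisgaard [Bi]. We recall the argument.

**Lemma 6.1.** *Let $V$ be an embedded cobordism with only right ends $a_1,\dots,a_n$, listed from bottom to top. Then $\chi(V)=\pm\sum_{i<j}a_i\cdot a_j$.*

*Proof.* Suppose $V$ is cylindrical for $t\ge R$, and fix a small $\epsilon>0$. For a function $\sigma(t)$ equal to $\epsilon$ on $[R+1,\infty)$, let $V_\sigma$ be the image of $V$ under the shear $\tau\mapsto\tau+\sigma(t)$. The set $V\cap V_\sigma$ is compact, and the intersection number $V\cdot V_\sigma$ does not depend on $\sigma$.

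For $\sigma\equiv\epsilon$, this number is the Euler number of the normal bundle of $V$, relative to the section $\partial_\tau$ on the ends. The complex structure identifies $TV$ with the normal bundle, and takes the outward field $\partial_t$ to $\partial_\tau$. So the number is $\pm\chi(V)$.

Now take $\sigma$ very large for $t\le R$ and strictly decreasing on $(R,R+1)$. Intersections occur only where the $i$-th end of $V_\sigma$ descends across the $j$-th end of $V$, which happens once for each $i<j$. Each such crossing contributes $a_i\cdot a_j$, up to a common sign. $\square$

**Proof of Theorem B.** Consider a component $V$ of a member of $\mathcal C$. Closed components contribute nothing to the relations, so assume that $V$ has $n\in\{1,2,3\}$ ends. Bend them all to the right and call them $a_1,\dots,a_n$. Their homology classes sum to zero. Since $V$ is orientable, $\chi(V)\equiv n\pmod 2$. We apply Lemma 6.1 in each case.

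- If $n=1$, then $\chi(V)=0$, which contradicts the parity.
- If $n=2$, then $\chi(V)=\pm a_1\cdot a_2=0$, so $V$ is an annulus. Thus $a_1$ and $\bar a_2$ are freely homotopic, and hence isotopic [FM, §1.2]. By Lemmas 2.1 and 2.2 they are Hamiltonian isotopic.
- If $n=3$, then $\chi(V)=\pm a_1\cdot a_2$, and $a_1\cdot a_2=a_2\cdot a_3$. This number is odd, so all three curves are nonseparating.

Let $F$ be the abelian group generated by separating curves, subject to reversal and Hamiltonian isotopy as in (R1) and (R2). There is a natural surjection $G\oplus F\to\Omega_{\mathcal C}$.

Every defining relation of $\Omega_{\mathcal C}$ already holds in $G\oplus F$. This is clear for components with two ends. A component with three ends gives a relation among nonseparating curves that is killed by $I$, so it holds in $G$ by Proposition 5.1. Therefore $\Omega_{\mathcal C}=G\oplus F$.

No curve is isotopic to its reverse, because no nontrivial element of $\pi_1\Sigma$ is conjugate to its inverse. So $F\cong\mathbb Z^{(\mathcal S)}$.

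Finally, $\Theta$ restricts to an isomorphism $G\to K_0$, by (1) and Proposition 5.1. Hence $\Theta$ is onto, and its kernel projects isomorphically to $F$. $\square$

In particular, the cobordism of Proposition 4.1 cannot be assembled from embedded cobordisms between curves with at most three ends each.

## 7. The unoriented theory

**Proof of Theorem C.** Forgetting orientations gives a surjection $\Omega_{\mathcal E}\to\Omega^{\rm un}$. The U-shaped cobordism shows that $2\,\Omega^{\rm un}=0$. By Theorem A and (1), we obtain surjections
$$H_1(S\Sigma)\otimes\mathbb Z/2\ \cong\ \Omega_{\mathcal E}\otimes\mathbb Z/2\longrightarrow\Omega^{\rm un}\longrightarrow H_1(\Sigma;\mathbb Z/2).$$
The first sends $[\vec a]$ to $[a]$, and the second takes the homology class. By (2), the kernel of the composite is generated by $f$. We show that $f$ maps to zero in $\Omega^{\rm un}$.

Take $a,b,o,p,X$ as in §4. Choose disjoint charts with the same constant $\epsilon$, one at $o$ for $(a,b)$ and one at $p$ for $(a,\bar b)$. Insert $W$ over both charts, and use (6) with $(P,Q)=(a,b)$ elsewhere. This gives an embedded unoriented cobordism $V$ with right ends $a,b$.

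Its left end is obtained by smoothing $X$ at $p$ against the orientation. This is a single simple closed curve $e$, which follows $e_a$ forwards and $e_b$ backwards. Its homology class is $\pm(\beta_+-\beta_-)$.

The function $t$ on $V$ has two saddles and no other critical points, and its level set for $t\le1$ is one circle. So $V$ is connected with $\chi(V)=-2$, and $\pi_1V$ is free of rank three. The classes of $b$ and $e$ are independent, so $V$ is incompressible by Lemma 4.2. Hence
$$[a]+[b]+[e]=0\qquad\text{in }\Omega^{\rm un}.$$

Let $e_1,e_2$ be the two curves obtained by the oriented smoothing of $X$ at $p$. Oriented smoothing preserves the total homology class of the tangent lift, so $[\vec a]+[\vec b]=[\vec e_1]+[\vec e_2]$. A regular neighbourhood of $X$ is a pair of pants whose boundary curves are isotopic to $e_1,e_2,e$, up to orientation. By (3),
$$[\vec a]+[\vec b]+[\vec e\,]=f\qquad\text{in }H_1(S\Sigma)\otimes\mathbb Z/2.$$
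So $f$ maps to zero, and $\Omega^{\rm un}\cong H_1(\Sigma;\mathbb Z/2)$.

It remains to show that $\Theta^{\rm un}$ is injective. For a curve $\gamma$, the function $Y\mapsto\dim\operatorname{Hom}(\gamma,Y)\bmod2$ is additive on exact triangles of the ungraded derived category. It therefore defines a homomorphism $K_0^{\rm un}\to\mathbb Z/2$. Its value on a curve $a$ is
$$\dim HF(\gamma,a)\equiv\gamma\cdot a\pmod2.$$
So an element of $\ker\Theta^{\rm un}$ has zero mod 2 intersection number with every curve. Its class in $H_1(\Sigma;\mathbb Z/2)\cong\Omega^{\rm un}$ is then zero. $\square$
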